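\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setenumerate{label=(\roman*)}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\tmin}{\otimes_{\min}}
\newcommand{\tmax}{\otimes_{\max}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\inter}{int}

\title{Finite Termination of the Extendibility Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

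\begin{abstract}
The extendibility hierarchy approximates the minimal tensor product of two convex cones by replicating the second factor. We determine, for every pair of finite-dimensional proper cones, whether finitely many replicas suffice. They do if and only if the first cone is simplicial or the chosen base of the second cone is a product of simplices. For a given pair of arbitrary cones, the answer was known only at the first level, where it is Barker's conjecture. Our argument gives a new and elementary proof of that case. We also show that, when the first cone is not polyhedral and the base is a product of simplices, the number of replicas needed equals the number of simplices. In an application, we characterize the uncertainty sets on which polynomial decision rules of bounded degree solve all robust linear problems with a given recourse matrix.
\end{abstract}

\section{Introduction}

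A basic question about a system with two parts is whether its joint state is a mixture of product states. When the parts are described by convex cones $C_A$ and $C_B$, these mixtures form the minimal tensor product. The states that pass all products of local tests form the maximal tensor product, which is easier to describe and is usually larger. Here, we study the extendibility hierarchy, which closes the gap between the two. Its $k$-th level consists of the states in which the second part can be replicated $k$ times. The levels decrease to the minimal tensor product. We characterize the pairs of cones for which they reach it at a finite level. We do not assume that the cones are polyhedral, symmetric, smooth, or semialgebraic.

Two earlier results frame the problem. \citet{alpp} (henceforth, ALPP) proved the conjecture of \citet{barker76,barker81} that the first level is exact only if one of the two cones is simplicial. \citet{amp} (henceforth, AMP) proved that the hierarchy converges and raised the question of when it stops. They showed that level $k$ is exact \emph{simultaneously for all} $C_A$ if and only if the base of $C_B$ is a product of at most $k$ simplices. Neither result decides whether the hierarchy stops for a given pair. The first says nothing about higher levels. The second produces some cone $C_A$ for which a level fails, but this need not be the cone of interest.

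Our first result settles the question for a given pair. The hierarchy stops if and only if $C_A$ is simplicial or the base of $C_B$ is a product of simplices. Thus, any single nonsimplicial cone, however close to a simplicial one, detects every base that is not such a product. The obstruction is not specific to this hierarchy. By duality, level $k$ is exact when every affine map from the base into the dual of $C_A$ can be written with coefficients that are products of $k$ nonnegative affine functions. We show that allowing arbitrary nonnegative polynomials of bounded degree as coefficients does not help.

Our second result concerns the level at which the hierarchy stops, which does depend on $C_A$. Suppose that the base is a product of $m$ simplices. If $C_A$ is not polyhedral, then exactly $m$ replicas are needed. If $C_A$ is polyhedral, then the number of replicas is bounded independently of $m$.

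The proof of the first result uses one geometric fact about nonsimplicial cones twice. Applied to the dual of $C_A$, it shows that all extreme points of the base are uniformly sharp corners, so that the base is a polytope. Applied to $C_A$ itself, it shows that the faces of this polytope are arranged as in a product of simplices. We do not invoke the theorem of ALPP, and we recover it as a corollary.

In our application, we consider two-stage robust linear problems with a fixed recourse matrix. Unless the recourse cone is simplicial, polynomial decision rules of bounded degree solve all solvable instances exactly when the uncertainty set is a product of simplices. For transportation problems, quadratic rules suffice on these sets, and no degree suffices on any other convex body.

\medskip
\noindent\textbf{Outline} Section~\ref{sec:setup} defines the hierarchy and its dual. Section~\ref{sec:main} characterizes finite termination, and Section~\ref{sec:level} studies the stopping level. Section~\ref{sec:barker} derives Barker's conjecture. Section~\ref{sec:application} treats decision rules. Section~\ref{sec:literature} discusses related work, and Section~\ref{sec:conclusion} concludes. Proofs are collected in Appendix~\ref{app:proofs}.

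\section{Setup}\label{sec:setup}

All vector spaces are real and finite-dimensional. A convex cone $C$ in a space $V$ is \emph{proper} if it is closed, has nonempty interior, and contains no line. Its dual $C^*\subseteq V^*$ consists of the linear functionals that are nonnegative on $C$. The cone is \emph{simplicial} if it is generated by a basis of $V$. A proper cone is simplicial (polyhedral) if and only if its dual is. For proper cones $C$ and $C'$, let
\[
C\tmin C'=\operatorname{conv}\{x\otimes x'\::\:x\in C,\ x'\in C'\},\qquad
C\tmax C'=(C^*\tmin C'^*)^*.
\]
Both are proper cones, and both operations are associative.

Fix proper cones $C_A\subseteq V_A$ and $C_B\subseteq V_B$, and a functional $\phi\in\inter C_B^*$. Throughout, we write
\[
K=\{y\in C_B\::\:\phi(y)=1\},\qquad D=C_A^*.
\]
The set $K$ is the \emph{base} of $C_B$. Every compact convex set arises in this way. We call $K$ a \emph{product of simplices} if it is affinely equivalent to a Cartesian product of one or more simplices. Following AMP, define the reduction map $\gamma_k:V_B^{\otimes k}\to V_B$ by
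\[
\gamma_k=\frac1k\sum_{j=1}^k\phi^{\otimes(j-1)}\otimes\Id\otimes\phi^{\otimes(k-j)}.
\]
It keeps one of $k$ replicas, chosen uniformly at random, and discards the others.

\begin{definition}[Extendibility hierarchy]
For $k\geq1$, the $k$-th level of the hierarchy is
\[
\Ext_k=(\Id\otimes\gamma_k)\left(C_A\tmax C_B^{\tmax k}\right).
\]
Level $k$ is \emph{exact} if $\Ext_k=C_A\tmin C_B$. The hierarchy \emph{stops} if some level is exact.
\end{definition}

The first level is $C_A\tmax C_B$. The levels are nested, and Theorem~1 in AMP states that their intersection is $C_A\tmin C_B$. We work with the dual description. A linear inequality that is valid on $C_A\tmin C_B$ is the same thing as an affine map $W:K\to D$. It is valid on $\Ext_k$ when its positivity can be certified in the following sense.

\begin{definition}[Certificates]
A \emph{certificate of degree $k$} for an affine map $W:K\to D$ is a finite sum
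\begin{equation}\label{eq:cert}
W(y)=\sum_j p_j(y)\,d_j,\qquad y\in K,
\end{equation}
where $d_j\in D$, and each $p_j$ is a polynomial of degree at most $k$ on $\aff K$ that is nonnegative on $K$. It is a \emph{product certificate} if each $p_j$ is a product of $k$ affine functions that are nonnegative on $K$. The pair $(K,D)$ is \emph{$k$-certifiable} if every affine map $W:K\to D$ has a certificate of degree $k$.
\end{definition}

The next lemma restates the dual hierarchy of AMP (Section~2.2) in these terms.

\begin{lemma}\label{lem:dual}
Level $k$ is exact if and only if every affine map $W:K\to D$ has a product certificate of degree $k$.
\end{lemma}

Two cases are immediate. If $D$ is simplicial, then the coordinates of $W$ give a product certificate of degree one. If $K=\Delta_1\times\dots\times\Delta_m$, and $\lambda^i_v$ is the barycentric coordinate of the vertex $v$ of the simplex $\Delta_i$, then
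\begin{equation}\label{eq:interp}
W(y)=\sum_{v_1,\dots,v_m}\lambda^1_{v_1}(y)\cdots\lambda^m_{v_m}(y)\,W(v_1,\dots,v_m)
\end{equation}
is a product certificate of degree $m$.

\subsection{Preview of the Results: A Trapezoid Example}\label{sec:preview}

Let $D=\{(f_1,f_2,g_1,g_2)\in\Real^4_+:f_1+f_2=g_1+g_2\}$, a cone over a square. An affine map $W:K\to D$ consists of two supplies $f_i$ and two demands $g_j$ with equal totals. A certificate amounts to polynomial shipments $p_{ij}$, nonnegative on $K$, such that $p_{i1}+p_{i2}=f_i$ and $p_{1j}+p_{2j}=g_j$.

Take the trapezoid $K=\{y\in\Real^2:0\leq y_2\leq1,\ |y_1|\leq2-y_2\}$ and the map
\[
f_1=2y_2,\qquad f_2=4(1-y_2),\qquad g_1=2-y_2-y_1,\qquad g_2=2-y_2+y_1.
\]
Since $0\leq p_{1j}\leq g_j$ on $K$, the polynomial $p_{1j}$ vanishes on the slanted edge $\{g_j=0\}$. Hence, it vanishes on the whole line through that edge. The two lines meet at $z=(0,2)$, so $f_1(z)=p_{11}(z)+p_{12}(z)=0$. But $f_1(z)=4$. Thus, $W$ has no certificate of any degree.

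This argument relies on edges of $K$ and on the flat faces of $D$. A general cone may have no flat faces, and a general base may have neither edges nor a point of positive curvature. We show that the conclusion survives in every case.

\section{Characterization of Finite Termination}\label{sec:main}

Here we state the main result and the steps of its proof.

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item The hierarchy stops.
\item $(K,D)$ is $k$-certifiable for some $k$.
\item $C_A$ is simplicial or $K$ is a product of simplices.
\end{enumerate}
\end{theorem}

We have already seen that (iii) implies (i), and Lemma~\ref{lem:dual} shows that (i) implies (ii). That (ii) implies (iii) is the content of Propositions~\ref{prop:polytope} and~\ref{prop:product} below.

\subsection{Two Faces That Do Not Span}

The only property of nonsimplicial cones that we use is the following.

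\begin{lemma}\label{lem:faces}
Let $C\subseteq V$ be a proper cone that is not simplicial. Then there exist $v_1,v_2\in C$, $a_1,a_2\in C^*$, and a nonzero $t\in V^*$ such that:
\begin{enumerate}
\item $a_1(v_1)=a_2(v_2)=0$.
\item $v_1+v_2\in\inter C$ and $a_1+a_2\in\inter C^*$.
\item $t$ vanishes on $C\cap\ker a_1$ and on $C\cap\ker a_2$.
\end{enumerate}
\end{lemma}

In words, $C$ has two exposed faces that meet only at the origin and whose sum reaches the interior, yet they lie in a common hyperplane. For a square, these are two opposite vertices. A closely related configuration, an exposed point together with a face of low dimension, is a step in the proof of ALPP. We give a direct proof of the form that we need.

\subsection{The Base Is a Polytope}

Applying Lemma~\ref{lem:faces} to $D$ turns certifiability into a statement about $K$ alone.

\begin{lemma}\label{lem:split}
Suppose that $D$ is not simplicial and $(K,D)$ is $k$-certifiable. For every $\eta>0$ there is $M>0$ with the following property. If $g$ and $\ell$ are affine functions with $|\ell|\leq\min\{1,g\}$ on $K$, then there are polynomials $P,Q,R,S$ of degree at most $k$ such that $\ell=P+Q+R$ and, on $K$,
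\[
|P|\leq\eta,\qquad |Q|\leq\eta g,\qquad |R|\leq S\leq M\min\{1,g\}.
\]
\end{lemma}

The constant $M$ does not depend on $g$, which may be arbitrarily steep. We choose $g$ to be small near an extreme point, and $\ell$ to vary along the boundary there. The terms $P$ and $Q$ account for only a small part of the slope of $\ell$. The rest is carried by $R$, which is dominated by a bounded polynomial that nearly vanishes at the extreme point. This is possible only at a sharp corner, and a convex body has room for only finitely many uniformly sharp corners.

\begin{proposition}\label{prop:polytope}
If $D$ is not simplicial and $(K,D)$ is $k$-certifiable, then $K$ is a polytope.
\end{proposition}

\subsection{The Polytope Is a Product of Simplices}

We use the following characterization, with the convention $\aff\emptyset=\emptyset$.

\begin{fact}[AMP, Theorem 3]
A polytope is a product of simplices if and only if $\aff\left(\bigcap_iF_i\right)=\bigcap_i\aff F_i$ for every family $(F_i)$ of its faces.
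\end{fact}

Hence, any other polytope has a point that plays the role of $z$ in Section~\ref{sec:preview}. Applying Lemma~\ref{lem:faces} to $C_A$ provides an approximate substitute for the flat faces of the square.

\begin{proposition}\label{prop:product}
If $D$ is not simplicial, $K$ is a polytope, and $(K,D)$ is $k$-certifiable, then $K$ is a product of simplices.
\end{proposition}

\subsection{More Than Two Cones}

AMP (Remark~1) also define the hierarchy for proper cones $C_0,C_1,\dots,C_T$. Each $C_s$ with $s\geq1$ has a functional $\phi_s\in\inter C_s^*$, a base $K_s$, and reduction maps $\gamma^s_k$.

\begin{cor}\label{cor:multi}
Suppose that $C_0$ is not simplicial. There exist $k_1,\dots,k_T$ such that
\[
\left(\Id\otimes\gamma^1_{k_1}\otimes\dots\otimes\gamma^T_{k_T}\right)\left(C_0\tmax C_1^{\tmax k_1}\tmax\dots\tmax C_T^{\tmax k_T}\right)=C_0\tmin\dots\tmin C_T
\]
if and only if $K_1,\dots,K_T$ are all products of simplices.
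\end{cor}

\section{The Stopping Level}\label{sec:level}

By Theorem~\ref{thm:main}, all nonsimplicial cones $C_A$ agree on whether the hierarchy stops. They do not agree on when it stops.

\begin{theorem}\label{thm:level}
Let $K$ be a product of $m\geq1$ simplices of positive dimension, and let $k^*$ be the first exact level.
\begin{enumerate}
\item If $C_A$ is not polyhedral, then $k^*=m$. Moreover, $(K,D)$ is not $k$-certifiable for any $k<m$.
\item If $C_A$ is polyhedral, has dimension $n$, and has $N$ extreme rays, then $k^*\leq\min\{m,N-n+1\}$.
\end{enumerate}
\end{theorem}

Together, Theorems~\ref{thm:main} and~\ref{thm:level} show that a single nonpolyhedral cone is as demanding as all cones at once. For such a cone, level $k$ is exact if and only if $K$ is a product of at most $k$ simplices. This is the conclusion of Theorem~2 in AMP, without the quantifier over $C_A$. Part (ii) shows that the quantifier cannot be removed in this way for any polyhedral cone.

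\begin{example}[The cube]
Let $K=[0,1]^m$. If $C_A$ is the cone of positive semidefinite $2\times2$ matrices, then $m$ replicas are needed. If $C_A$ is the cone over a square, then $N=4$ and $n=3$, so two replicas suffice for every $m$.
\end{example}

\section{Relationship with Barker's Conjecture}\label{sec:barker}

The higher levels of the hierarchy depend on $\phi$, but the first level does not. The theorem of ALPP follows from this observation and Theorem~\ref{thm:main}.

\begin{cor}\label{cor:barker}
Suppose that neither $C_A$ nor $C_B$ is simplicial. Up to scaling, there is at most one $\phi\in\inter C_B^*$ for which the hierarchy stops. In particular, $C_A\tmin C_B\neq C_A\tmax C_B$.
\end{cor}

Thus, for two nonsimplicial cones, the failure of the first level is the first of infinitely many failures, with at most one exceptional normalization.

\section{Application: Polynomial Decision Rules}\label{sec:application}

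A decision maker observes a parameter $y$ from a convex body $K$ and then chooses a vector of activities $u(y)\in\Real^q_+$ subject to
\[
Bu(y)=b(y).
\]
The recourse matrix $B\in\Real^{n\times q}$ is fixed, and an \emph{instance} is an affine map $b$. We assume that the columns of $B$ generate a proper cone $D$. The instance is \emph{solvable} if some rule $u$ meets the constraint for all $y\in K$, that is, if $b(K)\subseteq D$. For tractability, one restricts $u$ to be affine \citep{bental} or polynomial \citep{bip}. Affine rules lose nothing when $K$ is a simplex \citep{bg}. Our results identify all cases in which a polynomial restriction loses nothing.

\begin{cor}\label{cor:rules}
Suppose that $D$ is not simplicial and has $N$ facets.
\begin{enumerate}
\item If $K$ is a product of $m$ simplices, then every solvable instance has a polynomial rule of degree at most $\min\{m,N-n+1\}$.
\item Otherwise, for every $k$, some solvable instance has no polynomial rule of degree at most $k$. If $K$ is a polytope, then some solvable instance has no polynomial rule at all.
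\end{enumerate}
\end{cor}

\begin{example}[Transportation]
Suppose that each of $I\geq2$ sources can ship to each of $J\geq2$ destinations, and that supplies and demands are affine in $y$ with equal totals. The cone $D$ of balanced nonnegative supplies and demands has dimension $I+J-1$ and $I+J$ facets. Hence, quadratic shipping rules solve all solvable instances when $K$ is a product of simplices, however many factors it has. On any other convex body, no degree is sufficient.
\end{example}

\section{Related Literature}\label{sec:literature}

\citet{np} showed that a compact convex set is a simplex if and only if its minimal and maximal tensor products with a square coincide. Barker's conjecture replaces the square by an arbitrary nonsimplex, and ALPP proved it by placing every nonsimplicial cone between a kite and a square.\footnote{An extension to infinite dimensions appears in the recent preprint \emph{Every pair of non-classical systems is entangleable: Barker's conjecture in infinite dimensions}, arXiv:2612.45218. It concerns the two tensor products, that is, the first level.} Our Theorem~\ref{thm:main} extends the finite-dimensional statement to the whole hierarchy.

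The closest work is AMP. We take from it the hierarchy, its dual form, the sufficiency of products of simplices, and the characterization of these products by the affine hulls of their faces. Their necessity argument studies the reduction map $\gamma_k$, which is entanglement breaking if level $k$ is exact for all $C_A$. That property is not available when $C_A$ is fixed. Our Propositions~\ref{prop:polytope} and~\ref{prop:product} work without it.

Symmetric extensions were developed for quantum states by \citet{dps}. Their hierarchy requires the extension to be positive semidefinite and to have positive partial transposes. \citet{fawzi} showed that no semidefinite hierarchy describes the separable states exactly, except in the smallest dimensions. Those hierarchies use structure beyond the two local cones, and our theorem does not apply to them. For general convex bodies, \citet{plg} build a hierarchy for polynomial optimization from symmetric extensions, and \citet{zksp} prove finite de Finetti bounds. These works address convergence and approximation, whereas we address exactness.

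Product certificates are a cone-valued version of the representations of \citet{handelman}, which exist for all strictly positive polynomials on a polytope. The maps that obstruct termination are at or near the boundary of positivity, where that theorem gives no uniform bound on the degree.

\section{Conclusion}\label{sec:conclusion}

We have determined when the extendibility hierarchy of a given pair of cones stops. Beyond the case of a simplicial first cone, this happens only when the replicated base is a product of simplices. The same classification holds for arbitrary nonnegative polynomial certificates of bounded degree, and hence for polynomial decision rules.

We have found the stopping level exactly for nonpolyhedral first cones, and we have only bounded it for polyhedral ones. We have also not treated the variant in which both factors are replicated.

\appendix
\section{Proofs}\label{app:proofs}

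\subsection{Proof of Lemma~\ref{lem:dual}}

Take $\psi\in\inter C_A^*$. Every product of positive functionals is dominated, on $C_A\tmax C_B^{\tmax k}$, by a multiple of $\psi\otimes\phi^{\otimes k}$. Hence, the latter is strictly positive on the nonzero elements of that cone, and its level set at $1$ is a compact base. The map $\Id\otimes\gamma_k$ sends this base to a compact set on which $\psi\otimes\phi=1$. Thus, $\Ext_k$ is closed. By the bipolar theorem, level $k$ is exact if and only if $\Ext_k^*=(C_A\tmin C_B)^*$.

Identify $W\in V_A^*\otimes V_B^*$ with an affine map from $K$ to $V_A^*$. Then $W\in(C_A\tmin C_B)^*$ if and only if $W(K)\subseteq D$. Also, $W\in\Ext_k^*$ if and only if
\[
\widehat W=(\Id\otimes\gamma_k^*)W\in D\tmin(C_B^*)^{\tmin k}.
\]
The tensor $\widehat W$ is symmetric in its last $k$ factors, and $\widehat W(y^{\otimes k})=W(y)$ for $y\in K$. If $\widehat W=\sum_jd_j\otimes f_{j1}\otimes\dots\otimes f_{jk}$ with $d_j\in D$ and $f_{ji}\in C_B^*$, then evaluating at $y^{\otimes k}$ gives a product certificate.

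Conversely, take a product certificate. Its affine factors extend to elements of $C_B^*$, so it defines a tensor of the above form. Symmetrize this tensor in its last $k$ factors. The result still belongs to $D\tmin(C_B^*)^{\tmin k}$, and it agrees with $\widehat W$ on all $y^{\otimes k}$, $y\in K$. These powers span the symmetric tensors, so the result equals $\widehat W$. Hence, $\Ext_k^*$ consists exactly of the maps with a product certificate of degree $k$. \qed

\subsection{Proof of Lemma~\ref{lem:faces}}

Let $n=\dim V$. Let $x$ span an exposed ray of $C$, and define
\[
A=\{a\in C^*\::\:a(x)=1\},\qquad s(q)=\max\{\sigma\::\:q-\sigma x\in C\},\quad q\in\inter C.
\]
The function $s$ is positive, finite, and concave, and $a(q)\geq s(q)$ for all $a\in A$. The point $q-s(q)x$ is on the boundary of $C$, so some nonzero $a\in C^*$ vanishes on it. Since $a(q)>0$, we have $a(x)>0$, and we can normalize $a$ to lie in $A$. Hence,
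\[
s(q)=\min_{a\in A}a(q).
\]
Call $a\in A$ \emph{active} if it attains this minimum for some $q\in\inter C$.

\medskip\noindent\textbf{Case 1.} Suppose that, for some choice of $x$, there is an active $a$ whose face $F=C\cap\ker a$ spans a subspace of dimension at most $n-2$. Let $a$ attain the minimum at $q$. Set
\[
v_1=q-s(q)x,\qquad v_2=s(q)x,\qquad a_1=a,
\]
and let $a_2\in C^*$ expose the ray of $x$. Let $t$ be a nonzero functional that vanishes on $F$ and on $x$. Properties (i) and (iii) hold, and $v_1+v_2=q\in\inter C$. Since $a_1(x)=1$, the functional $a_1+a_2$ vanishes on $C$ only at the origin. So (ii) holds as well.

\medskip\noindent\textbf{Case 2.} Suppose instead that, for every $x$ and every active $a$, the face $F_a=C\cap\ker a$ spans $\ker a$. We show that $C$ is simplicial, which is a contradiction.

Fix $x$. The minimizer $a_q$ at each $q\in\inter C$ is unique. Indeed, two distinct minimizers are linearly independent, and their average would be an active functional whose face lies in both kernels. The map $q\mapsto a_q$ is continuous: $s$ is continuous, the functionals $a_q$ are locally bounded because $a_q(q)=s(q)$ at interior points, and limits of minimizers are minimizers.

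For an active $a$, consider the points $v+\sigma x$ with $\sigma>0$ and $v$ in the relative interior of $F_a$. They form a nonempty open subset of $C$, on which $a_q=a$. These open sets are pairwise disjoint, so there are only countably many active functionals. A continuous map from the connected set $\inter C$ to a countable subset of $V^*$ is constant. Call its value $a^x$.

Then $q-a^x(q)x\in C$ for all $q\in\inter C$, and by closedness for all $q\in C$. It follows that $a^x$ vanishes on every extreme ray other than that of $x$. By Straszewicz's theorem \citep[Theorem~18.6]{rockafellar}, applied to a base of $C$, the exposed rays span $V$. Choose a basis $x_1,\dots,x_n$ from them. The functionals $a^{x_1},\dots,a^{x_n}\in C^*$ form the dual basis. Hence, every element of $C$ has nonnegative coordinates, and $C$ is generated by $x_1,\dots,x_n$. \qed

\subsection{Proof of Lemma~\ref{lem:split}}

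Apply Lemma~\ref{lem:faces} to $D$. By (iii), both $a_1$ and $a_2$ are nonzero. By (i) and (ii), we can then rescale them so that $a_1(v_2)=a_2(v_1)=1/2$. Since $v_1+v_2$ is interior, there is $w$ with $v_1+v_2\pm w\in D$ and $t(w)\neq0$. Rescale $t$ so that $t(w)=1$. Note that $t(v_1)=t(v_2)=0$ and $|a_i(w)|\leq1/2$.

The set $\{d\in D:a_1(d)+a_2(d)=1\}$ is compact, and $t$ vanishes on it wherever $a_1$ or $a_2$ does. Hence, there is $\theta\in(0,1)$ such that, for all $d\in D$,
\begin{align}
a_1(d)\leq\theta a_2(d)&\implies|t(d)|\leq\eta\,a_2(d),\label{eq:near1}\\
a_2(d)\leq\theta a_1(d)&\implies|t(d)|\leq\eta\,a_1(d).\label{eq:near2}
\end{align}
If neither premise holds, then $a_1(d)+a_2(d)\leq(1+1/\theta)\min\{a_1(d),a_2(d)\}$. So there is $M$, depending only on $\eta$ and the data just fixed, such that in this case
\begin{equation}\label{eq:middle}
|t(d)|\leq M\min\{a_1(d),a_2(d)\}.
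\end{equation}

Given $g$ and $\ell$, define
\[
W(y)=v_1+g(y)v_2+\ell(y)w.
\]
With $\mu=\min\{1,g(y)\}\geq|\ell(y)|$, we have
\[
W(y)=(1-\mu)v_1+(g(y)-\mu)v_2+\bigl[\mu(v_1+v_2)+\ell(y)w\bigr]\in D
\]
for $y\in K$. Moreover, on $K$,
\[
t(W)=\ell,\qquad a_1(W)\leq g,\qquad a_2(W)\leq1.
\]
Take a certificate $W=\sum_jp_jd_j$ of degree $k$. Let $J_1$ contain the indices for which $d_j$ satisfies the premise of \eqref{eq:near1}. Let $J_2$ contain the remaining indices that satisfy the premise of \eqref{eq:near2}, and let $J_0$ contain the rest. Set
\[
P=\sum_{j\in J_1}t(d_j)p_j,\quad Q=\sum_{j\in J_2}t(d_j)p_j,\quad R=\sum_{j\in J_0}t(d_j)p_j,\quad S=\sum_{j\in J_0}|t(d_j)|p_j.
\]
Then $P+Q+R=t(W)=\ell$. Since $p_j\geq0$ on $K$, inequalities \eqref{eq:near1}--\eqref{eq:middle} give
\[
|P|\leq\eta\,a_2(W),\qquad|Q|\leq\eta\,a_1(W),\qquad|R|\leq S\leq M\min\{a_1(W),a_2(W)\}.
\]
The lemma follows. \qed

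\subsection{Proof of Proposition~\ref{prop:polytope}}

We may assume that $r=\dim K\geq1$. Identify $\aff K$ with the Euclidean space $\Real^r$ so that $K$ has diameter at most $1$ and contains the ball of radius $\rho>0$ around the origin. Polynomials of degree at most $k$ form a finite-dimensional space, so there is $\Lambda>0$ such that
\[
\max_K|\nabla p|\leq\Lambda\max_K|p|
\]
for all of them. Set $\eta=1/(2\Lambda+4)$, take $M$ from Lemma~\ref{lem:split}, and put $\Gamma=4\Lambda M$. None of these constants depends on the points chosen below.

Fix an extreme point $y$ of $K$. For $h\in(0,1)$, let
\[
y_h=(1-h)y\in\inter K,\qquad\delta_h=\max\{|z|\::\:y_h+z\in K,\ y_h-z\in K\}.
\]
By convexity, $\delta_h\geq\rho h$. Since $y$ is extreme, $\delta_h\to0$ as $h\to0$.

\medskip\noindent\textbf{Step 1: For every $h$ and every unit vector $u$, there is an affine $g$ such that}
\begin{equation}\label{eq:envelope}
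|\langle u,x-y_h\rangle|\leq g(x)\ \text{ for all }x\in K,\qquad g(y_h)\leq2\delta_h.
\end{equation}
Let $\ell(x)=\langle u,x-y_h\rangle$. Consider any convex combination $y_h=\sum_i\lambda_ix_i$ of points of $K$, and put
\[
z=\sum_{i:\,\ell(x_i)>0}\lambda_i(x_i-y_h)=-\sum_{i:\,\ell(x_i)\leq0}\lambda_i(x_i-y_h).
\]
Both $y_h+z$ and $y_h-z$ are convex combinations of $y_h$ and the points $x_i$. Hence,
\[
\sum_i\lambda_i|\ell(x_i)|=2\langle u,z\rangle\leq2\delta_h.
\]
So the least concave majorant of $|\ell|$ on $K$ is at most $2\delta_h$ at $y_h$. An affine function that supports this majorant at the interior point $y_h$ satisfies \eqref{eq:envelope}.

\medskip\noindent\textbf{Step 2: Along some sequence $h\to0$, the ratio $\delta_h/h$ converges to a limit that is at most $\Gamma$.}
Choose a unit vector $u_h$ such that $x_h^\pm=y_h\pm\delta_hu_h\in K$. Let $\ell_h(x)=\langle u_h,x-y_h\rangle$, and take $g_h$ from Step~1 with $u=u_h$. Then $|\ell_h|\leq\min\{1,g_h\}$ on $K$. Lemma~\ref{lem:split} gives polynomials $P_h,Q_h,R_h,S_h$. We have
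\begin{align*}
\ell_h(x_h^+)-\ell_h(x_h^-)&=2\delta_h,\\
|P_h(x_h^+)-P_h(x_h^-)|&\leq2\Lambda\eta\,\delta_h,\\
|Q_h(x_h^+)-Q_h(x_h^-)|&\leq\eta\left(g_h(x_h^+)+g_h(x_h^-)\right)=2\eta\,g_h(y_h)\leq4\eta\,\delta_h.
\end{align*}
By the choice of $\eta$,
\begin{equation}\label{eq:slope}
\frac{R_h(x_h^+)-R_h(x_h^-)}{2\delta_h}\geq1-\eta(\Lambda+2)=\frac12.
\end{equation}

The polynomials $R_h$ and $S_h$ are bounded by $M$ on $K$, and $h/\delta_h\leq1/\rho$. Choose a sequence $h\to0$ along which
\[
R_h\to R,\qquad S_h\to S,\qquad u_h\to u,\qquad h/\delta_h\to\kappa.
\]
The polynomials converge uniformly on $K$ together with their gradients. Since $x_h^\pm\to y$, inequality \eqref{eq:slope} yields
\begin{equation}\label{eq:lower}
\langle\nabla R(y),u\rangle\geq1/2.
\end{equation}

On the other hand, $|R|\leq S\leq M$ on $K$. Also, $S(y)=0$, because $S_h(y_h)\leq Mg_h(y_h)\leq2M\delta_h$. Let $G$ be either of the polynomials $S+R$ and $S-R$. Then $0\leq G\leq2M$ on $K$ and $G(y)=0$. Hence, $\langle\nabla G(y),x-y\rangle\geq0$ for all $x\in K$. Take $x=x_h^\pm$, for which $x-y=-hy\pm\delta_hu_h$. Dividing by $\delta_h$ and passing to the limit, we obtain
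\[
|\langle\nabla G(y),u\rangle|\leq\kappa\,|y|\,|\nabla G(y)|\leq2\kappa\Lambda M.
\]
Since $R$ is half the difference of the two choices of $G$, the same bound holds for $|\langle\nabla R(y),u\rangle|$. Together with \eqref{eq:lower}, it gives $\kappa\geq1/\Gamma$.

\medskip\noindent\textbf{Step 3: There is a vector $n_y$ such that}
\begin{equation}\label{eq:corner}
|n_y|\leq2r\Gamma/\rho,\qquad\langle n_y,x-y\rangle\geq|x-y|\ \text{ for all }x\in K.
\end{equation}
Apply Step~1 to the $i$-th coordinate vector, along the sequence from Step~2. The resulting functions $g_{h,i}$ are nonnegative on $K$ and satisfy
\[
(1-h)\,g_{h,i}(y)+h\,g_{h,i}(0)=g_{h,i}(y_h)\leq2\delta_h.
\]
Thus, $g_{h,i}(y)\to0$ and $g_{h,i}(0)\leq2\delta_h/h$. Nonnegativity on the ball of radius $\rho$ gives $|\nabla g_{h,i}|\leq g_{h,i}(0)/\rho$. A subsequence therefore converges to an affine function $g_i$ with $g_i(y)=0$ and $|\nabla g_i|\leq2\Gamma/\rho$. On $K$, this function dominates the absolute value of the $i$-th coordinate of $x-y$. The vector $n_y=\sum_{i=1}^r\nabla g_i$ satisfies \eqref{eq:corner}.

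\medskip\noindent\textbf{Step 4: $K$ has finitely many extreme points.}
Let $y\neq y'$ be extreme points. Adding the inequality \eqref{eq:corner} for $y$ at $x=y'$ to the one for $y'$ at $x=y$, we get
\[
\langle n_y-n_{y'},y'-y\rangle\geq2|y'-y|.
\]
Hence, $|n_y-n_{y'}|\geq2$. All the vectors $n_y$ lie in a fixed ball, so there are finitely many of them. A compact convex set with finitely many extreme points is a polytope. \qed

\subsection{Proof of Proposition~\ref{prop:product}}

Suppose that $K$ is not a product of simplices. The identity in the Fact then fails for some pair of faces, since otherwise it would hold for all families by induction. So there are faces $F_1,F_2$ and a point
\[
z\in(\aff F_1\cap\aff F_2)\setminus\aff(F_1\cap F_2).
\]
For $i=1,2$, let $g_i$ be an affine function that is nonnegative on $K$ and whose zero set in $K$ is $F_i$. Then $g_1(z)=g_2(z)=0$. Let $\ell$ be an affine function that vanishes on $F_1\cap F_2$ and has $\ell(z)\neq0$. It vanishes at every vertex at which $g_1+g_2$ does. After rescaling $\ell$, we therefore have $|\ell|\leq g_1+g_2$ at all vertices, and thus on $K$.

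Apply Lemma~\ref{lem:faces} to $C_A$. This gives $\alpha_1,\alpha_2\in C_A$, $x_1,x_2\in D$, and a nonzero $w\in V_A^*$ such that $\alpha_1+\alpha_2\in\inter C_A$, $o=x_1+x_2\in\inter D$, and $w$ vanishes on $C_A\cap\ker x_i$ for $i=1,2$. Viewing $\alpha_i$ as a functional on $V_A^*$, we have
\[
\alpha_i(x_i)=\alpha_i(w)=0,\qquad i=1,2.
\]

Two constants do not depend on what follows. First, fix a norm on $V_A^*$. Since $\alpha_1+\alpha_2$ is interior, there is $c$ such that $\|d\|\leq c\,(\alpha_1(d)+\alpha_2(d))$ for all $d\in D$. Second, let $\nu_i$ be the uniform probability measure on $F_i$. The restriction of a polynomial to $F_i$ determines its value at $z\in\aff F_i$. By equivalence of norms in finite dimension, there is $\Lambda$ such that
\begin{equation}\label{eq:extrap}
|p(z)|\leq\Lambda\int|p|\,d\nu_i,\qquad i=1,2,
\end{equation}
for all polynomials $p$ of degree at most $k$.

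Let $\eta>0$. On the compact base $\{\alpha\in C_A:\alpha(o)=1\}$, the functional $w$ vanishes wherever $x_i$ does. Hence, there is $M$ such that $|\alpha(w)|\leq M\alpha(x_i)+\eta\,\alpha(o)$ for all $\alpha\in C_A$ and $i=1,2$. In other words, the vectors $X_i=Mx_i+\eta o$ satisfy $X_i\pm w\in D$. Define
\[
W(y)=g_2(y)X_1+g_1(y)X_2+\ell(y)w.
\]
For $y\in K$, write $\ell(y)=\tau\,(g_1(y)+g_2(y))$ with $|\tau|\leq1$. Then
\[
W(y)=g_2(y)(X_1+\tau w)+g_1(y)(X_2+\tau w)\in D.
\]
Moreover, $W(z)=\ell(z)w$, and
\[
\alpha_1(W)=\eta\,\alpha_1(o)\,g_2\ \text{ on }F_1,\qquad\alpha_2(W)=\eta\,\alpha_2(o)\,g_1\ \text{ on }F_2.
\]

Take a certificate $W=\sum_jp_jd_j$ of degree $k$. This is an identity between polynomials, so it also holds at $z$. Using \eqref{eq:extrap} and $p_j\geq0$ on $K$, we obtain
\begin{align*}
|\ell(z)|\,\|w\|&\leq c\sum_j\left(\alpha_1(d_j)+\alpha_2(d_j)\right)|p_j(z)|\\
&\leq c\Lambda\left(\int\alpha_1(W)\,d\nu_1+\int\alpha_2(W)\,d\nu_2\right)\\
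&=\eta\,c\Lambda\left(\alpha_1(o)\int g_2\,d\nu_1+\alpha_2(o)\int g_1\,d\nu_2\right).
\end{align*}
The left-hand side is positive and does not depend on $\eta$. Letting $\eta\to0$ gives a contradiction. This also completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Corollary~\ref{cor:multi}}

\textbf{Sufficiency.} Let $k_s$ be the number of factors of $K_s$. By \eqref{eq:interp} and Lemma~\ref{lem:dual}, the map $\Id\otimes\gamma^s_{k_s}$ sends $C\tmax C_s^{\tmax k_s}$ into $C\tmin C_s$ for every proper cone $C$. Apply this with $s=T$, taking $C$ to be the maximal tensor product of all the other factors. Then repeat with $s=T-1,\dots,1$. This proves one inclusion, and the other always holds.

\medskip\noindent\textbf{Necessity.} Fix $s$, and let $x$ belong to level $k_s$ of the hierarchy of $(C_0,C_s,\phi_s)$. Choose $y_{s'}\in K_{s'}$ for each $s'\neq s$. Tensoring an extension of $x$ with the powers $y_{s'}^{\otimes k_{s'}}$ shows that, up to the order of the factors, $x\otimes\bigotimes_{s'\neq s}y_{s'}$ belongs to the left-hand side of the identity. It is therefore in the minimal tensor product. Applying the functionals $\phi_{s'}$ gives $x\in C_0\tmin C_s$. By Theorem~\ref{thm:main}, $K_s$ is a product of simplices. \qed

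\subsection{Proof of Theorem~\ref{thm:level}}

By \eqref{eq:interp}, $k^*\leq m$ in both cases.

\medskip\noindent\textbf{Part (i).} Suppose that $(K,D)$ is $k$-certifiable with $k<m$. Choose an edge in each simplex. The product of these edges is a cube, and $K$ retracts affinely onto it. Composing with the retraction and then restricting a certificate shows that $([0,1]^m,D)$ is $k$-certifiable. So we may assume that $K=[0,1]^m$.

Write $d\leq d'$ when $d'-d\in D$. Fix a norm and $o\in\inter D$ such that $\pm d\leq\|d\|\,o$ for all vectors $d$. Since $D$ is not polyhedral, the extreme points of a compact base of $D$ have an accumulation point $v_\infty$. Let $v\neq v_\infty$ be such an extreme point. For all sufficiently small $\tau>0$,
\begin{equation}\label{eq:apart}
2^{-m}v'\not\leq v+2\tau o\qquad\text{whenever }\|v'-v_\infty\|\leq\tau.
\end{equation}
Otherwise, we would get $2^{-m}v_\infty\leq v$ in the limit, and extremality would force $v_\infty=v$.

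Choose successively extreme points $v_1,\dots,v_m\neq v_\infty$ of the base and numbers $\tau_1,\dots,\tau_m>0$ such that each pair $(v_i,\tau_i)$ satisfies \eqref{eq:apart} and
\[
\|v_j-v_\infty\|+\tau_j\|o\|\leq\frac{\tau_i}{2m},\qquad i<j.
\]
Finally, choose an extreme point $v_0$ with $\|v_0-v_\infty\|\leq\tau_i/(2m)$ for all $i$. Define
\[
w_i=v_i-v_0+\tau_io,\qquad W(y)=v_0+\sum_{i=1}^my_iw_i.
\]
Note that $\|w_j\|\leq\tau_i/m$ for $j>i$. If $y\in\{0,1\}^m$ is nonzero and $i$ is its first nonzero coordinate, then $W(y)=v_i+\tau_io+\sum_{j>i}y_jw_j$. Hence,
\begin{equation}\label{eq:sandwich}
v_i\leq W(y)\leq v_i+2\tau_io.
\end{equation}
Since also $W(0)=v_0$, the map $W$ sends the cube into $D$.

Take a certificate of degree $k$ for $W$. Collect the terms whose vector is a multiple of $v_0$, and write their sum as $p(y)v_0$. The polynomial $p$ has degree less than $m$, and $0\leq p(y)v_0\leq W(y)$ on the cube. Since $W(0)=v_0$ spans an extreme ray, $p(0)=1$. By \eqref{eq:apart} and \eqref{eq:sandwich}, $p(y)<2^{-m}$ at every other vertex. But a polynomial of degree less than $m$ has the same sum over the even vertices as over the odd vertices. The first sum is at least $1$, and the second is less than $1/2$. This contradiction proves (i).

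\medskip\noindent\textbf{Part (ii).} Let $\alpha_1,\dots,\alpha_N$ span the extreme rays of $C_A$, so that $D=\{d:\alpha_l(d)\geq0\text{ for all }l\}$. Write an affine map $W:K\to D$ as
\[
W(y^1,\dots,y^m)=w_0+\sum_{i=1}^mW_i(y^i),
\]
where $W_i$ is affine on the $i$-th simplex. Let $c_{li}$ be the minimum of $\alpha_l(W_i)$ on that simplex, and define
\[
\mathcal Q=\left\{(w,\lambda)\in V_A^*\times\Real^m_+\::\:\alpha_l(w)+\sum_{i=1}^m\lambda_ic_{li}\geq0,\quad l=1,\dots,N\right\}.
\]
For $\lambda\geq0$, the map $w+\sum_i\lambda_iW_i$ sends $K$ into $D$ if and only if $(w,\lambda)\in\mathcal Q$. In particular, $(w_0,1,\dots,1)\in\mathcal Q$.

The polyhedral cone $\mathcal Q$ contains no line, so it is generated by its extreme rays. On each of them, at least $n+m-1$ of the defining inequalities are tight. At most $N$ of these involve the $\alpha_l$, so at most $N-n+1$ coordinates of $\lambda$ are nonzero. Hence, $W$ is a sum of affine maps into $D$, each of which depends on at most $N-n+1$ of the simplices. Formula \eqref{eq:interp}, padded with constant factors, gives each of them a product certificate of degree $N-n+1$. Lemma~\ref{lem:dual} completes the proof. \qed

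\subsection{Proof of Corollary~\ref{cor:barker}}

Suppose that the hierarchy stops for both $\phi$ and $\phi'$, with bases $K$ and $K'$. By Theorem~\ref{thm:main}, both bases are products of simplices. Since $C_B$ is not simplicial, $K$ has at least two factors of positive dimension. Thus, every edge of $K$ lies in a two-dimensional face that is a parallelogram.

Let $y_1,\dots,y_4$ be the vertices of such a face, in cyclic order. Up to scaling, their only linear relation is $y_1+y_3=y_2+y_4$. The corresponding face of $K'$ has the vertices $y_i/\phi'(y_i)$. It is also a parallelogram, because every two-dimensional face of a product of simplices is a triangle or a parallelogram. By uniqueness of the relation, the four numbers $\phi'(y_i)$ are equal. Hence, $\phi'$ is constant along every edge of $K$. The edge graph is connected, so $\phi'$ is a multiple of $\phi$.

If $C_A\tmin C_B=C_A\tmax C_B$, then the first level is exact for every $\phi\in\inter C_B^*$. Since $\dim V_B\geq2$, this contradicts the first statement. \qed

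\subsection{Proof of Corollary~\ref{cor:rules}}

A polynomial rule $u$ for $b$ is a certificate whose vectors are the columns of $B$. Conversely, given a certificate $b=\sum_jp_jd_j$, write $d_j=Bc_j$ with $c_j\in\Real^q_+$. Then $u=\sum_jp_jc_j$ is a rule of at most the same degree.

Part (i) now follows from Theorem~\ref{thm:level}(ii) with $C_A=D^*$, whose extreme rays correspond to the facets of $D$. The first statement of (ii) follows from Theorem~\ref{thm:main}. If $K$ is a polytope, then the solvable instances form a polyhedral cone, which has finitely many generators. If each generator had a polynomial rule, then the largest of their degrees would suffice for all solvable instances. This contradicts the first statement. \qed

\end{document}
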